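\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathbf U}
\newcommand{\Sy}{\mathbf S}
\newcommand{\z}{\mathbf z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
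\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Integral Bases for Toroidal Lie Algebras]{Integral Bases for the Enveloping Algebras of Toroidal Lie Algebras and Other Universal Central Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a split simple Lie algebra and let $A$ be a smooth $\Z$-algebra or the ring of a commutative monoid. We prove an integral Poincar\'e--Birkhoff--Witt theorem for the divided power form of the enveloping algebra of the universal central extension of $\g\otimes A$. It yields explicit $\Z$-bases for the toroidal Lie algebras in any number of variables, and for the toroidal extended affine Lie algebras with integral cocycle. The case of one variable is Garland's theorem. For a punctured curve with good reduction at $p$, the form has a basis over $\Z_{(p)}$ exactly when the genus is zero, and the number of central elements that survive modulo $p$ is governed by the $p$-rank.
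\end{abstract}

\maketitle

\section{Introduction}

By an \emph{integral form} of an algebra over $\Q$ we mean a subring that spans it over $\Q$. A $\Z$-basis of such a subring, when there is one, is called an \emph{integral basis}.

In 1966 Kostant showed that the divided powers of the root vectors of a simple Lie algebra $\g$ generate an integral form of its enveloping algebra, and he gave a basis of Poincar\'e--Birkhoff--Witt (PBW) type for it, \cite{Ko}. This form underlies the construction of Chevalley groups and their representations in positive characteristic. In 1978 Garland proved the corresponding theorem for the untwisted affine Lie algebras, \cite{G}, and Mitzman added the twisted ones, \cite{M}. Garland's basis is the starting point for the modular representation theory of loop algebras, \cite{JM}.

Apart from its degree derivation, an untwisted affine Lie algebra is the universal central extension of a loop algebra. In 1984 Kassel found the universal central extension of every map algebra $\g\otimes A$, where $A$ is a commutative algebra, \cite{Ka}. Its center is the space of $1$-forms of $A$ modulo exact forms. Laurent polynomials in several variables give the toroidal Lie algebras, studied by Moody, Eswara Rao and Yokonuma in 1990, \cite{MRY}. Adjoining the vector fields of divergence zero gives the toroidal extended affine Lie algebras, \cite{Bi}. Functions on a punctured curve give the affine algebras of Krichever--Novikov type, \cite{Br}.

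Integral bases in several variables have so far been obtained without the center. Chamberlin treated $\g\otimes A$ when $A$ has a basis closed under multiplication, \cite{C}, and in 2025 Bianchi and Chamberlin treated twisted multiloop algebras, \cite{BC}. Integral structures on extended affine Lie algebras themselves are constructed in \cite{AFI}. To our knowledge, the extension of Garland's theorem to a toroidal Lie algebra in two or more variables has remained open. The center is then infinite-dimensional, and reordering a product of divided powers creates central terms with denominators. One has to show that these terms never combine into a fraction of an integral $1$-form. This is not automatic: for $A=\Z[s,t,t^2/2]$ they do.

We prove the integral PBW theorem, with the center, for every torsion-free ring $A$ whose $p$-adic completions admit lifts of Frobenius. All smooth $\Z$-algebras and all commutative monoid rings are of this kind. For toroidal algebras we obtain explicit bases, and we find that the condition that a level be an integer becomes a system of Gauss congruences. For a curve of genus $g$ with $N$ punctures the center has dimension $2g+N-1$. We show that only $\sigma+N-1$ dimensions survive modulo a prime $p$ of good reduction, where $\sigma$ is the $p$-rank. Consequently the divided power form has no basis when $g>0$.

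The proof has three ingredients. The first is a basis-free version of Borcherds' construction of integral forms from group-like power series, \cite{Bo}. The second is a straightening identity whose central term is the logarithm of a Dennis--Stein symbol, \cite{DS}. The third bounds the denominators of such symbols by a calculation with a Frobenius lift that is familiar from explicit reciprocity laws, \cite{Kat}.

Twisted toroidal algebras and noncommutative coordinate rings are not treated here.

\section{Preliminaries}

All Lie algebras are over $\Q$. The complex case follows by extension of scalars. For a Lie algebra $\fa$, let $\U(\fa)$ be its enveloping algebra and $\U_d(\fa)$ the span of the products of at most $d$ elements of $\fa$. The associated graded ring is the symmetric algebra $\Sy(\fa)$. For a subring $B\subset\U(\fa)$ put
$$\gr B=\bigoplus_{d\ge0}\big(B\cap\U_d(\fa)\big)/\big(B\cap\U_{d-1}(\fa)\big)\subset\Sy(\fa).$$

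Write $y^{(r)}=y^r/r!$. For an additive subgroup $L\subset\fa$, let $\Gamma(L)$ be the subring of $\Sy(\fa)$ generated by all $y^{(r)}$ with $y\in L$. As a commutative ring it is presented by these generators and the relations
\begin{equation}\label{dp}
\begin{gathered}
y^{(0)}=1,\qquad (ky)^{(r)}=k^ry^{(r)}\quad(k\in\Z),\\
y^{(r)}y^{(s)}=\binom{r+s}{r}y^{(r+s)},\qquad (x+y)^{(r)}=\sum_{i+j=r}x^{(i)}y^{(j)}.
\end{gathered}
\end{equation}
This is standard when $L$ is free of finite rank, \cite{R}, and any $L$ is a directed union of such subgroups. If $Y$ is a basis of $L$, then the monomials $\prod_{y\in Y}y^{(r_y)}$ form a basis of $\Gamma(L)$.

Let $\g$ be a split simple Lie algebra with root system $\Phi$ and simple roots $\alpha_i$, $i\in I$. Fix a Chevalley basis $\{x_\alpha,h_i\}$, with $[x_\alpha,x_{-\alpha}]=h_\alpha$ and $h_i=h_{\alpha_i}$. Its $\Z$-span is $\g_\Z$, and the $\Z$-span of the $h_i$ is $Q^\vee$. Normalize the invariant form $(\ ,\ )$ so that $n_\alpha=(x_\alpha,x_{-\alpha})$ equals $1$ for long roots. Then every $n_\alpha$ is an integer, and $(h,h_\alpha)=n_\alpha\alpha(h)$ for $h\in Q^\vee$.

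\subsection{Central Extensions of Map Algebras}

Let $A$ be a commutative ring with $1$ whose additive group is torsion-free, and put $A_\Q=A\otimes\Q$. Let $\Omega_A$ be the module of K\"ahler differentials over $\Z$, and set
$$\fk=\Omega_{A_\Q}/dA_\Q=(\Omega_A/dA)\otimes\Q .$$
We write $b\,da$ both for a form and for its class, so that $b\,da=-a\,db$ in $\fk$. The Lie algebra $\gh=(\g\otimes A_\Q)\oplus\fk$ is defined by declaring $\fk$ central and setting
$$[x\otimes a,\,y\otimes b]=[x,y]\otimes ab+(x,y)\,b\,da .$$
It is the universal central extension of $\g\otimes A_\Q$, \cite{Ka}. Let $\fk_\Z$ be the image of $\Omega_A$ in $\fk$, and put
$$\gh_\Z=(\g_\Z\otimes A)\oplus\fk_\Z .$$

\subsection{Admissible Rings}

We call $A$ \emph{admissible} if, for every prime $p$, the completion $\widehat A=\varprojlim A/p^jA$ has a ring endomorphism $\phi$ such that $\phi(a)\equiv a^p\pmod p$ for all $a$.

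The ring $\Z[M]$ of a commutative monoid is admissible, with $\phi(m)=m^p$ for $m\in M$. So is a smooth algebra over any subring of $\Q$. In that case the map $A\to A/pA$, $a\mapsto a^p$, lifts step by step to compatible maps $A\to A/p^jA$, and these induce $\phi$.

\subsection{Power Series and Symbols}

Let $\z$ be a countably infinite set of commuting variables. For an abelian group $V$, let $V[[\z]]$ be the group of power series with coefficients in $V$ that involve only finitely many variables. The least degree of a term of $f$ is $\ord f$, and $V[[\z]]_+$ consists of the series with $\ord f\ge1$. Put
$$P=A[[\z]],\qquad P_+=A[[\z]]_+ .$$
The differential $d$ is applied to the coefficients of a series, so the variables behave as constants.

For $a\in P$ and $b\in P_+$ define the \emph{symbol}
$$\langle a,b\rangle=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,a^{k-1}b^k\,da\ \in\ \fk[[\z]]_+ .$$
Let $\cC$ be the additive group generated by the symbols. If $a$ is invertible, then $\langle a,b\rangle=\log(1+ab)\,a^{-1}da$. Hence, for $u,v\in1+P_+$, the group $\cC$ contains
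$$\{u,v\}=\log v\;d\log u=\langle u,(v-1)/u\rangle .$$
Note that $\{u,u\}=0$.

\section{The Integral Forms and Their Bases}

Define $\U_\Z(\gh)$ to be the subring of $\U(\gh)$ generated by the elements $(x_\alpha\otimes a)^{(r)}$, where $\alpha\in\Phi$, $a\in A$ and $r\ge0$. It is an integral form, because the elements $x_\alpha\otimes a$ generate $\gh$.

\subsection{Definition of $\Lambda_r(y)$}

Let $z$ be one variable. To certain elements $y\in\gh_\Z$ we attach a series $\Lambda(y;z)=\sum_{r\ge0}\Lambda_r(y)z^r$, as follows:
\begin{align*}
\Lambda(x_\alpha\otimes a;z)&=\exp(x_\alpha\otimes za),\\
\Lambda(h_i\otimes a;z)&=\exp\big(h_i\otimes\log(1+za)\big),\\
\Lambda\Big(\sum_jb_j\,da_j;\,z\Big)&=\exp\sum_j\langle a_j,zb_j\rangle .
\end{align*}
Here $a,a_j,b_j\in A$. The last series depends on how an element of $\fk_\Z$ is written, and any choice will do. In each case $\Lambda_r(y)\equiv y^{(r)}$ modulo $\U_{r-1}(\gh)$.

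For a totally ordered set $Y$ of such elements, let $\cB(Y)$ be the family of products
$$\Lambda_{r_1}(y_1)\cdots\Lambda_{r_k}(y_k),\qquad k\ge0,\quad y_1<\dots<y_k,\quad r_j\ge1 .$$

\subsection{The Main Theorem}

\begin{thm}\label{main}
Let $A$ be admissible.

$(a)$ We have $\gr\U_\Z(\gh)=\Gamma(\gh_\Z)$ and $\U_\Z(\gh)\cap\gh=\gh_\Z$.

$(b)$ The ring $\U_\Z(\gh)$ has a $\Z$-basis if and only if $A$ and $\fk_\Z$ do. In that case let $Y$ consist of a basis of $\fk_\Z$ together with the elements $x_\alpha\otimes a$ and $h_i\otimes a$, where $a$ runs over a basis of $A$. Then $\cB(Y)$ is a $\Z$-basis of $\U_\Z(\gh)$ for every total order on $Y$.
\end{thm}

\subsection{Toroidal Algebras}\label{tordef}

Let $A=\Z[t_1^{\pm1},\dots,t_\nu^{\pm1}]$, so that $\gh$ is a toroidal Lie algebra. For $m,v,w\in\Z^\nu$ put
$$h_i(m)=h_i\otimes t^m,\qquad c_w(m)=t^{m-w}\,d(t^w),\qquad D_v(m)=t^m\partial_v ,$$
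where $\partial_v$ is the derivation with $\partial_v(t^n)=(v\cdot n)t^n$.

The $D_v(m)$ with $v\cdot m=0$ span the Lie algebra $\fs$ of vector fields of divergence zero. It acts on $\gh$ by derivations, through its action on $A_\Q$ and by the Lie derivative on $\fk$. For $\mu\in\Q$, the toroidal extended affine Lie algebra $\fe_\mu$ is $\gh\oplus\fs$, with this action and with
$$[D_v(m),D_w(n)]=D_{(v\cdot n)w-(w\cdot m)v}(m+n)+\mu\,(v\cdot n)(w\cdot m)\,c_m(m+n);$$
see \cite{Bi} and \cite{EM}.

For each $m$ choose a set $W_m\subset\Z^\nu$ that maps bijectively to a basis of $\Z^\nu/(\Z^\nu\cap\Q m)$. Choose also a basis $V_m$ of $\{v\in\Z^\nu:v\cdot m=0\}$. Set
\begin{align*}
Y&=\{x_\alpha\otimes t^m,\ h_i(m),\ c_w(m):\ \alpha\in\Phi,\ i\in I,\ m\in\Z^\nu,\ w\in W_m\},\\
Y'&=Y\cup\{D_v(m):\ m\in\Z^\nu,\ v\in V_m\}.
\end{align*}
If $y(m)$ is $h_i(m)$ or $c_w(m)$, then the definition above reads
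\begin{equation}\label{Lam}
\Lambda(y(m);z)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,y(km)\,z^k .
\end{equation}
We use the same formula for $y(m)=D_v(m)$.

\begin{thm}\label{tor}
Order $Y$ and $Y'$ in any way.

$(a)$ The family $\cB(Y)$ is a $\Z$-basis of $\U_\Z(\gh)$.

$(b)$ If $\mu\in\Z$, then $\cB(Y')$ is a $\Z$-basis of an integral form of $\U(\fe_\mu)$.
\end{thm}

\begin{rems}
$(a)$ For $\nu=1$ this is Garland's theorem, \cite[Theorem 5.8]{G}, up to the normalization of the imaginary generators.

$(b)$ For $\nu\ge2$ the condition $\mu\in\Z$ is necessary. Indeed the central part of $[D_{e_2}(e_1),D_{e_1}(e_2)]$ is $\mu\,t_2\,dt_1$, and $t_2\,dt_1$ belongs to a basis of $\fk_\Z$.
\end{rems}

A \emph{level} is a linear map $\lambda:\fk\to\Q$. Let $\U^\lambda$ be the quotient of $\U(\gh)$ by the ideal generated by the elements $\omega-\lambda(\omega)$, $\omega\in\fk$.

\begin{cor}\label{level}
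The image of $\U_\Z(\gh)$ in $\U^\lambda$ has a $\Z$-basis if and only if $\lambda(\fk_\Z)\subset\Z$ and
$$\lambda\big(c_w(p^jm)\big)\equiv\lambda\big(c_w(p^{j-1}m)\big)\pmod{p^j}$$
for all $m,w\in\Z^\nu$, all primes $p$ and all $j\ge1$.
\end{cor}

\subsection{Curves}

Let $X$ be a smooth projective curve over $\Z_{(p)}$ whose fibers are geometrically connected of genus $g$. Let $E\subset X$ be a closed subscheme that is finite and \'etale of degree $N\ge1$ over $\Z_{(p)}$. Let $A$ be the coordinate ring of $X\setminus E$. Then $\fk$ is the first de Rham cohomology of the generic fiber of $X\setminus E$, and has dimension $2g+N-1$. Let $\sigma\le g$ be the $p$-rank of the special fiber of $X$.

\begin{thm}\label{curve}
With this notation, $\dim_{\F_p}\fk_\Z/p\fk_\Z=\sigma+N-1$. The $\Z_{(p)}$-module $\U_\Z(\gh)\otimes\Z_{(p)}$ is free if and only if $g=0$.
\end{thm}

For example, a once-punctured elliptic curve has $\dim\fk=2$. One central element survives modulo an ordinary prime, and none survives modulo a supersingular prime.

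The proofs are arranged as follows. Section \ref{groups} reduces a PBW theorem to a statement about the lowest terms in a group of power series. Section \ref{straight} gives the relations in the group attached to $\gh$, and Section \ref{symbols} controls its central elements. Theorem \ref{main} follows in Section \ref{mainproof}. Sections \ref{torproof} and \ref{curveproof} deal with toroidal algebras and curves.

\section{Groups of Exponentials}\label{groups}

Let $\fa$ be any Lie algebra. By the Baker--Campbell--Hausdorff formula, $\exp(\fa[[\z]]_+)$ is a group inside $\U(\fa)[[\z]]$. A \emph{substitution} replaces each variable by a polynomial in $\Z[\z]$ without constant term.

\begin{defn}
Let $L$ be an additive subgroup of $\fa$. A subgroup $\cG$ of $\exp(\fa[[\z]]_+)$ is \emph{adapted to $L$} if the following conditions hold.
\begin{itemize}
\item[(G1)] $\cG$ is stable under substitutions.
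\item[(G2)] For each $y\in L$, the group $\cG$ contains a series $\gamma_y(z)=1+yz+\cdots$ in one variable.
\item[(G3)] If $g\in\cG$ and $\ord(g-1)\ge d\ge1$, then the coefficients of degree $d$ of $g$ lie in $L$.
\end{itemize}
We write $\U(\cG)$ for the $\Z$-span of all coefficients of all elements of $\cG$.
\end{defn}

It is enough to check (G2) on a generating set of $L$. The next lemma should be compared with \cite{Bo}. We need it for groups $L$ that are not free.

\begin{lem}\label{adapted}
Let $\cG$ be adapted to $L$, and choose the series $\gamma_y$ in any way.

$(a)$ $\U(\cG)$ is a ring, $\gr\U(\cG)=\Gamma(L)$, and $\U(\cG)\cap\fa=L$.

$(b)$ If $Y$ generates $L$, then the coefficients of the $\gamma_y$, $y\in Y$, generate the ring $\U(\cG)$.

$(c)$ If $Y$ is a totally ordered basis of $L$, then the ordered products of one coefficient from each $\gamma_y$, $y\in Y$, almost all of them constant terms, form a $\Z$-basis of $\U(\cG)$.
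\end{lem}

\begin{proof}
Let $F_d$ be the $\Z$-span of the coefficients of degree at most $d$ of the elements of $\cG$. Then $F_d\subset\U_d(\fa)$, $F_0=\Z$ and $F_1=\Z\oplus L$. By (G1) two elements of $\cG$ can be written in disjoint sets of variables, so $F_dF_e\subset F_{d+e}$. Thus $\U(\cG)$ is a ring, and $T=\bigoplus F_d/F_{d-1}$ is a graded ring.

Suppose that $h\in\cG$ and $\ord(h-1)\ge2$. We claim that for $e\ge1$ the coefficients of degree $e$ of $h$ lie in $F_{e-1}$. By (G3), the lowest homogeneous part of $h-1$ is a finite sum $\sum y_jq_j$, with $y_j\in L$ and with monomials $q_j$ of degree at least $2$. Dividing $h$ by $\prod\gamma_{y_j}(q_j)\in\cG$ raises the order. After finitely many such steps, $h$ agrees in degrees at most $e$ with a finite product of series $\gamma_y(q)$ with $\deg q\ge2$. The coefficients of degree $e$ of this product lie in $F_{\lfloor e/2\rfloor}$, which proves the claim.

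If $g,g'\in\cG$ have the same linear part, the claim applies to $h=g^{-1}g'$. Hence the corresponding coefficients of degree $d$ of $g$ and $g'$ agree modulo $F_{d-1}$.

Let $y^{[r]}\in F_r/F_{r-1}$ be the class of the coefficient of $z^r$ in $\gamma_y$. If $g$ has linear part $\sum y_iz_i$, compare $g$ with the product of the $\gamma_{y_i}(z_i)$, taken in any order. This shows that $T$ is commutative and is generated by the $y^{[r]}$. Next compare
$$\gamma_{ky}(z)\text{ with }\gamma_y(kz),\qquad \gamma_y(z_1)\gamma_y(z_2)\text{ with }\gamma_y(z_1+z_2),\qquad \gamma_{x+y}(z)\text{ with }\gamma_x(z)\gamma_y(z).$$
This shows that the $y^{[r]}$ satisfy the relations \eqref{dp}. We obtain a surjection $\Gamma(L)\to T$.

Its composite with the natural map $T\to\Sy(\fa)$ is the inclusion of $\Gamma(L)$. Therefore $T\to\Sy(\fa)$ is injective with image $\Gamma(L)$. Injectivity says that $F_d\cap\U_{d-1}(\fa)=F_{d-1}$, so $\U(\cG)\cap\U_d(\fa)=F_d$ for all $d$. This proves $(a)$. The statements corresponding to $(b)$ and $(c)$ hold in $\Gamma(L)$, and they lift to $\U(\cG)$ by induction on $d$.
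\end{proof}

\section{Straightening with the Center}\label{straight}

Admissibility is not needed in this section. For $a\in P_+$, $u\in1+P_+$ and $h\in Q^\vee$, define elements of $\U(\gh)[[\z]]$ by
$$X_\alpha(a)=\exp(x_\alpha\otimes a),\qquad H_h(u)=\exp(h\otimes\log u).$$
We abbreviate $H_{h_\alpha}$ to $H_\alpha$ and $H_{h_i}$ to $H_i$. Group commutators are written $(f;g)=fgf^{-1}g^{-1}$.

\subsection{The Straightening Identity}

\begin{lem}\label{basic}
Let $a,b\in P_+$ and $u=1+ab$. Then
$$X_\alpha(a)\,X_{-\alpha}(b)=X_{-\alpha}(b/u)\,H_\alpha(u)\,X_\alpha(a/u)\,\exp\big(n_\alpha\langle a,b\rangle\big).$$
\end{lem}

The proof is a direct computation and is given in Section \ref{basicproof}. Modulo the center, the lemma is a generating function for straightening identities of the kind found in \cite{G} and \cite{C}. It has the shape of the relation that defines the Dennis--Stein symbol in a Steinberg group, \cite{DS}. Identities of this form for affine Lie algebras of rank one are used in \cite{DP}.

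\begin{cor}\label{inU}
For $a,b\in A$, the coefficients of $H_\alpha(1+zb)$ and of $\exp\langle a,zb\rangle$ lie in $\U_\Z(\gh)$.
\end{cor}

\begin{proof}
For fixed $\alpha$ the elements $x_\alpha\otimes a$ commute with each other. So $X_\alpha(f)$ and its inverse have coefficients in $\U_\Z(\gh)$ for every $f\in P_+$. Apply Lemma \ref{basic} to $z_1a$ and $z_2b$, and write $z=z_1z_2$. It follows that
$$H_\alpha(1+zab)\exp\big(n_\alpha\langle a,zb\rangle\big)$$
has coefficients in $\U_\Z(\gh)$. For $a=1$ the symbol vanishes, which gives the first assertion. For the second, take $\alpha$ long and multiply by the inverse of $H_\alpha(1+zab)$. That inverse also has coefficients in $\U_\Z(\gh)$, because the constant term is $1$.
\end{proof}

\subsection{The Remaining Identities}

\begin{prop}\label{rels}
Let $a,b\in P_+$, $u,v\in1+P_+$ and $h,h'\in Q^\vee$.

$(i)$ $X_\alpha(a)X_\alpha(b)=X_\alpha(a+b)$.

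$(ii)$ If $\beta\ne\pm\alpha$, there are integers $c_{ij}$, independent of $a$ and $b$, such that
$$\big(X_\alpha(a);X_\beta(b)\big)=\prod_{i,j\ge1}X_{i\alpha+j\beta}(c_{ij}a^ib^j).$$
The product is over the roots $i\alpha+j\beta$, in a fixed order.

$(iii)$ $H_h(u)X_\alpha(a)H_h(u)^{-1}=X_\alpha(u^{\alpha(h)}a)$.

$(iv)$ $\big(H_h(u);H_{h'}(v)\big)=\exp\big((h,h')\{u,v\}\big)$ and $H_i(u)H_i(v)=H_i(uv)\exp\big(n_{\alpha_i}\{u,v\}\big)$. If $h=\sum k_ih_i$, then $H_h(u)=\prod H_i(u^{k_i})$.

$(v)$ Put $u_1=1+ab$, $a'=-a^2b/u_1$ and $u_2=1-a'b$. Then, for some $\xi\in\cC$,
$$\big(X_\alpha(a);X_{-\alpha}(b)\big)=X_{-\alpha}\Big(\frac b{u_1}-\frac b{u_1^2u_2}\Big)\,H_\alpha(u_1)\,H_\alpha(u_2)\,X_\alpha(a'/u_2)\,\exp\xi .$$
\end{prop}

\begin{proof}
Parts $(i)$ and $(iii)$ follow directly from the bracket. Part $(iv)$ holds because
$$[h\otimes\log u,\,h'\otimes\log v]=(h,h')\{u,v\}$$
is central and vanishes for $u=v$.

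For $(ii)$, let $\mathfrak n$ be the span of the root vectors $x_{i\alpha+j\beta}$ with $i,j\ge0$. Chevalley's commutator formula, \cite[Lemma 15]{S}, is the stated identity in $\U(\mathfrak n)[[s,t]]$, with indeterminates $s,t$ in place of $a,b$. After taking logarithms it is an identity in the nilpotent Lie algebra $\mathfrak n\otimes\Q[s,t]$. The form vanishes on $\mathfrak n$, so $\mathfrak n\otimes A_\Q$ is a subalgebra of $\gh$. We may therefore substitute $s=a$ and $t=b$.

For $(v)$, Lemma \ref{basic} shows that $X_\alpha(a)X_{-\alpha}(b)X_\alpha(-a)$ equals $X_{-\alpha}(b/u_1)H_\alpha(u_1)X_\alpha(a')$ up to a factor in $\exp\cC$. Multiply on the right by $X_{-\alpha}(-b)$, apply the lemma to $X_\alpha(a')X_{-\alpha}(-b)$, and use $(iii)$ and $(i)$.
\end{proof}

\section{The Lowest Terms of a Sum of Symbols}\label{symbols}

The coefficients of a symbol need not lie in $\fk_\Z$. The following lemma says that the first nonzero coefficients of any sum of symbols do. It is the only place where admissibility is used.

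\begin{lem}\label{key}
Let $A$ be admissible. If $\xi\in\cC$ and $\ord\xi\ge d\ge1$, then the coefficients of degree $d$ of $\xi$ lie in $\fk_\Z$.
\end{lem}

\begin{proof}
The group $\fk_\Z$ is the intersection of the groups $\Z_{(p)}\fk_\Z\subset\fk$ over all primes $p$. So we fix $p$ and show that the coefficients vanish in
$$\fk/\Z_{(p)}\fk_\Z=(\Omega_A/dA)\otimes(\Q/\Z_{(p)})=\varinjlim_j\ \Omega_{A/p^jA}\big/d(A/p^jA),$$
where the transition maps are multiplication by $p$. The completion $\widehat A$ is torsion-free and $\widehat A/p^j\widehat A=A/p^jA$. Hence $A\to\widehat A$ induces an isomorphism on the group displayed above, and we may replace $A$ by $\widehat A$. Thus $A$ is now a $\Z_{(p)}$-algebra with a Frobenius lift $\phi$.

The map $\phi$ acts on $A_\Q$ and on $\fk$. Extend it to power series by sending each variable to its $p$th power. We claim that
\begin{equation}\label{frob}
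\xi-p^{-2}\phi(\xi)\in\fk_\Z[[\z]]\qquad\text{for all }\xi\in\cC .
\end{equation}
The lemma follows from this, since $\ord\phi(\xi)\ge pd>d$. By additivity it is enough to prove \eqref{frob} for a single symbol. We do so in three steps.

First let $\xi=\{u,v\}$ with $u,v\in1+P_+$; compare \cite{Kat}. We have $u^p/\phi(u)=1+pf$ for some $f\in P_+$. Since $p^{k-1}/k\in\Z_{(p)}$ for all $k\ge1$, the series
$$\ell(u)=\log u-\tfrac1p\,\phi(\log u)=\tfrac1p\log(1+pf)$$
lies in $P_+$. The same holds for $v$. In $\fk[[\z]]$ we get
\begin{align*}
p^{-2}\phi(\xi)&=\big(\log v-\ell(v)\big)\,d\big(\log u-\ell(u)\big)\\
&=\xi+\ell(u)\,v^{-1}dv-\ell(v)\,u^{-1}du+\ell(v)\,d\ell(u).
\end{align*}
Here we used that $-\log v\;d\ell(u)=\ell(u)\,d\log v$ modulo exact forms. The last three terms lie in $\fk_\Z[[\z]]$, as required.

Next let $\xi=\langle a,b\rangle$ with $a,b\in P_+$. For indeterminates $s$ and $t$ one checks that
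$$d\log\frac{1+st}{1+t}\wedge d\log\frac{1-s}{1+t}=\frac{dt\wedge ds}{1+st}=d\Big(\log(1+st)\,\frac{ds}s\Big).$$
A closed $1$-form in $\Q[[s,t]]\,ds\oplus\Q[[s,t]]\,dt$ is exact. Substituting $s=a$ and $t=b$ therefore gives
$$\langle a,b\rangle=\Big\{\frac{1-a}{1+b},\ \frac{1+ab}{1+b}\Big\},$$
and the first step applies.

Finally let $a\in P$ and $b\in P_+$, and let $z_0$ be a variable that occurs in neither. The second step applies to $\langle z_0a,b\rangle$. In this series the coefficient of each monomial in the other variables is a polynomial in $z_0$. So we may set $z_0=1$. This commutes with $\phi$ and gives \eqref{frob} for $\langle a,b\rangle$.
\end{proof}

\section{The Group Attached to $\gh$}\label{mainproof}

Let $\cG(\gh)$ be the group generated by the $X_\alpha(a)$, the $H_h(u)$ and the central subgroup $\exp\cC$.

\subsection{$\cG(\gh)$ is Adapted to $\gh_\Z$}

For use in Section \ref{torproof} we work a little more generally. The definitions of $\gh$ and $\cG(\gh)$ make sense for a split semisimple $\g$ with any invariant symmetric bilinear form, possibly degenerate, for which all $n_\alpha$ are integers. The proofs of Lemma \ref{basic} and Proposition \ref{rels} use nothing more.

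\begin{prop}\label{Gadapted}
In this generality, if $A$ is admissible then $\cG(\gh)$ is adapted to $\gh_\Z$.
\end{prop}

\begin{proof}
Substitutions take generators to generators, which gives (G1). The series $\Lambda(y;z)$ give (G2).

To prove (G3), say that $X_\alpha(a)$ and $H_h(1+a)$ have \emph{depth at least $e$} if $\ord a\ge e$. The set of these elements is closed under inversion. Let $\cG_e$ be the group generated by them and by $\exp\cC$, so that $\cG_1=\cG(\gh)$. By Proposition \ref{rels}, the commutator of two generators of depths at least $e$ and $e'$ lies in $\cG_{e+e'}$. In case $(v)$ this is because $a'$, $u_1-1$ and $u_2-1$ are divisible by $ab$. Hence each $\cG_e$ is normal in $\cG_1$, and $\cG_e/\cG_{e+1}$ is abelian.

By parts $(i)$ and $(iv)$ of the same proposition, every $g\in\cG_e$ can now be written as
$$g=\prod_{\alpha\in\Phi}X_\alpha(a_\alpha)\prod_{i\in I}H_i(1+b_i)\cdot g'\cdot\exp\xi .$$
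Here $a_\alpha$ and $b_i$ have order at least $e$, the factor $g'$ is a product of generators of depth at least $e+1$, and $\xi\in\cC$. If moreover $\ord(g-1)\ge e$, then $\ord\xi\ge e$, and
\begin{equation}\label{lead}
g-1\equiv\sum_\alpha x_\alpha\otimes a_\alpha+\sum_ih_i\otimes b_i+\xi
\end{equation}
modulo terms of degree greater than $e$.

Let $g\in\cG_1$ satisfy $\ord(g-1)\ge d$. Suppose that $g\in\cG_e$ with $e<d$. The part of degree $e$ of \eqref{lead} vanishes, so all $a_\alpha$ and $b_i$ have order greater than $e$. Hence $g\in\cG_{e+1}$, and by induction $g\in\cG_d$. Now \eqref{lead} with $e=d$, together with Lemma \ref{key}, shows that the coefficients of degree $d$ of $g$ lie in $\gh_\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\g$ be simple again. By Proposition \ref{Gadapted} and Lemma \ref{adapted}$(b)$, the ring $\U(\cG(\gh))$ is generated by the elements $\Lambda_r(y)$. These include the generators of $\U_\Z(\gh)$, and by Corollary \ref{inU} they all lie in $\U_\Z(\gh)$. So the two rings coincide.

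Part $(a)$ is now Lemma \ref{adapted}$(a)$. If $A$ and $\fk_\Z$ are free, then $\cB(Y)$ is a basis by Lemma \ref{adapted}$(c)$. Conversely, $A$ and $\fk_\Z$ embed in $\U_\Z(\gh)$ as abelian groups, and a subgroup of a free abelian group is free. \qed

\subsection{Admissibility Cannot Be Omitted}

Let $A=\Z[s,t,t^2/2]\subset\Q[s,t]$, and let $\omega$ be the class of $s^2t^3\,dt$. It is nonzero because this form is not closed. The part of $\fk_\Z$ of degree $2$ in $s$ and $4$ in $t$ is spanned by
$$\tfrac14st^4\,ds=-\tfrac12\omega,\qquad \tfrac12s^2t^3\,dt=\tfrac12\omega,\qquad \tfrac12s^2t^2\,d(t^2/2)=\tfrac12\omega .$$
On the other hand,
$$\langle t^2/2,zs\rangle=z\,st\,dt-\tfrac14z^2\omega+\cdots,\qquad \langle t,zst\rangle=z\,st\,dt-\tfrac12z^2\omega+\cdots .$$
The coefficients of $z^2$ in the exponentials of these two symbols differ by $\omega/4$. By Corollary \ref{inU}, $\omega/4$ lies in $\U_\Z(\gh)\cap\gh$. It does not lie in $\gh_\Z$, so Theorem \ref{main}$(a)$ fails for this ring.

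\section{Bases for the Toroidal Algebras}\label{torproof}

We return to the notation of Section \ref{tordef}.

\subsection{Proof of Theorem \ref{tor}$(a)$}

The part of degree $m$ of $\Omega_A$ is identified with $\Z^\nu$ by $w\mapsto t^{m-w}d(t^w)$, and $d(t^m)$ corresponds to $m$. So $w\mapsto c_w(m)$ identifies $\Z^\nu/(\Z^\nu\cap\Q m)$ with the part of degree $m$ of $\fk_\Z$. Thus the $c_w(m)$ with $w\in W_m$ form a basis of $\fk_\Z$, and Theorem \ref{main}$(b)$ applies. \qed

\subsection{Proof of Theorem \ref{tor}$(b)$}

We use the standard description of the cocycle by Jacobian matrices. Let $\g'=\g\oplus\mathfrak{sl}_\nu$, with the given form on $\g$ and the form $\mu\tr(xy)$ on $\mathfrak{sl}_\nu$. Take the matrix units as root vectors of $\mathfrak{sl}_\nu$. Since $\mu\in\Z$, Proposition \ref{Gadapted} applies to $\gh'=(\g'\otimes A_\Q)\oplus\fk$. Write $\cG'=\cG(\gh')$.

Regard elements of $\Z^\nu$ as columns. Define a linear injection $\iota$ from $\fe_\mu$ to the semidirect product $\gh'\rtimes\fs$, which is the identity on $\gh$ and satisfies
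$$\iota(D_v(m))=t^m\partial_v+mv^{\mathsf T}\otimes t^m .$$
Put $k=v\cdot n$ and $l=w\cdot m$. The component of $[\iota D_v(m),\iota D_w(n)]$ in $\mathfrak{sl}_\nu\otimes t^{m+n}$ is
$$k\,nw^{\mathsf T}-l\,mv^{\mathsf T}+k\,mw^{\mathsf T}-l\,nv^{\mathsf T}=(m+n)(kw-lv)^{\mathsf T}.$$
Its central component is $\mu kl\,t^nd(t^m)=\mu kl\,c_m(m+n)$. Also $\mathfrak{sl}_\nu\otimes A_\Q$ commutes with $\gh$. Hence $\iota$ is a homomorphism.

\begin{lem}\label{transv}
If $v\cdot m=0$ and $a\in P_+$, then $\exp(mv^{\mathsf T}\otimes a)\in\cG'$.
\end{lem}

\begin{proof}
We first show that $\cG'$ is stable under the automorphisms $\exp(\pm\ad(x_\alpha\otimes1))$. Take a generator of $\cG'$ and a variable $z_0$ that does not occur in it. By Lemma \ref{basic},
$$X_\alpha(z_0)X_{-\alpha}(b)X_\alpha(-z_0)=X_{-\alpha}(b/u)\,H_\alpha(u)\,X_\alpha(-z_0^2b/u),\qquad u=1+z_0b .$$
The conjugates of the other generators by $X_\alpha(z_0)$ are given by Proposition \ref{rels}$(i)$--$(iii)$. In all of these formulas, the coefficient of each monomial in the other variables is a polynomial in $z_0$. So we may set $z_0=\pm1$, and the factors on the right are then still generators of $\cG'$.

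Elementary matrices generate $\mathrm{SL}_\nu(\Z)$. It follows that $\cG'$ is stable under the action of $\mathrm{SL}_\nu(\Z)$ by conjugation on $\mathfrak{sl}_\nu$. We may assume that $m$ and $v$ are nonzero. Choose a positively oriented basis of $\Z^\nu$ whose first vector is proportional to $m$ and whose first $\nu-1$ vectors are orthogonal to $v$. In this basis $mv^{\mathsf T}$ is an integer multiple of the matrix unit $E_{1\nu}$, and the lemma follows.
\end{proof}

Let $\cA\subset\exp(\fs[[\z]]_+)$ be the group generated by the elements
$$\exp\big(\log(1+ft^m)\,\partial_v\big),$$
where $v\cdot m=0$ and $f\in\Z[\z]$ has no constant term. Since $\partial_v(t^m)=0$, this element acts on $A_\Q[[\z]]$ by $t^n\mapsto t^n(1+ft^m)^{v\cdot n}$. So $\cA$ acts by automorphisms of $P$ that preserve $P_+$. It therefore normalizes $\cG'$, and $\cG'\cA$ is a group that is stable under substitutions.

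Let $\fs_\Z$ be the set of elements of $\fs$ that preserve $A$. The $D_v(m)$ with $v\in V_m$ form a basis of it. Suppose that $g\in\cG'$, $\theta\in\cA$ and $\ord(g\theta-1)\ge d$. Projecting to $\fs$ shows that $\ord(\theta-1)\ge d$, and then $\ord(g-1)\ge d$. The coefficients of degree $d$ of $g$ lie in $\gh'_\Z$. Those of $\theta$ lie in $\fs_\Z$, because $\theta$ preserves $P$. Thus $\cG'\cA$ satisfies (G3) for $\gh'_\Z\oplus\fs_\Z$.

Now let
$$\mathcal E=\{g\in\exp(\fe_\mu[[\z]]_+):\ \iota(g)\in\cG'\cA\}.$$
This group satisfies (G1) and (G3) for $\iota^{-1}(\gh'_\Z\oplus\fs_\Z)=\gh_\Z\oplus\fs_\Z$, which has the basis $Y'$. It contains $\Lambda(y;z)$ for $y\in Y$. By \eqref{Lam},
$$\iota\big(\Lambda(D_v(m);z)\big)=\exp\Big(mv^{\mathsf T}\otimes\frac{zt^m}{1+zt^m}+\log(1+zt^m)\,\partial_v\Big).$$
The two summands commute, so this element lies in $\cG'\cA$ by Lemma \ref{transv}. Hence $\mathcal E$ satisfies (G2). By Lemma \ref{adapted}, $\cB(Y')$ is a $\Z$-basis of the ring $\U(\mathcal E)$. By the PBW theorem it spans $\U(\fe_\mu)$ over $\Q$. \qed

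\subsection{Proof of Corollary \ref{level}}

Let $Y_0=Y\cap\fk$ and $Y_1=Y\setminus Y_0$. The family $\cB(Y_0)$ is a $\Q$-basis of $\Sy(\fk)$. By Theorem \ref{tor}$(a)$, its $\Z$-span is therefore the ring $Z=\U_\Z(\gh)\cap\Sy(\fk)$. This ring contains every $\Lambda_r(c_w(m))$, by Corollary \ref{inU}, and is generated by these elements.

The family $\cB(Y_1)$ is a basis of $\U_\Z(\gh)$ over $Z$ and of $\U(\gh)$ over $\Sy(\fk)$. So the image of $\U_\Z(\gh)$ in $\U^\lambda$ is a direct sum of copies of the subring $\lambda(Z)$ of $\Q$. It is free exactly when $\lambda(Z)=\Z$.

Replace $z$ by $-z$ in \eqref{Lam} and invert. We see that $\lambda(Z)=\Z$ if and only if
$$\exp\sum_{k\ge1}\lambda(c_w(km))\,\frac{z^k}k\in\Z[[z]]\qquad\text{for all }m,w .$$
By Dwork's lemma, \cite[Lemma 1.1]{H}, a series $\exp\sum\lambda_kz^k/k$ lies in $\Z[[z]]$ if and only if all $\lambda_k$ are integers and $\lambda_k\equiv\lambda_{k/p}\pmod{p^j}$ whenever $j\ge1$ and $p^j\mid k$. This is the stated condition. \qed

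\section{Reduction of the Center Modulo $p$}\label{curveproof}

Let $A$ be smooth over $\Z_{(p)}$ and put $\bar A=A/pA$. We use Cartier's theorem, \cite[Theorem 7.2]{Kz}, in the following form. The kernel of $d$ on $\bar A$ consists of the $p$th powers. There is an additive map $C$ from the closed forms in $\Omega_{\bar A}$ to $\Omega_{\bar A}$, with kernel $d\bar A$, such that $C(b^pa^{p-1}da)=b\,da$. In particular
\begin{equation}\label{cartier}
C(a^{p^j-1}da)=a^{p^{j-1}-1}da\qquad(j\ge1).
\end{equation}
Let $B\subset\Omega_{\bar A}$ be the additive group generated by the forms $a^{p^j-1}da$ with $a\in\bar A$ and $j\ge0$.

\subsection{The Space $\fk_\Z/p\fk_\Z$}

The following calculation is familiar from the theory of the de Rham--Witt complex, \cite{I}.

\begin{prop}\label{modp}
$\fk_\Z/p\fk_\Z\cong\Omega_{\bar A}/B$.
\end{prop}

\begin{proof}
The module $\Omega_A$ is projective, hence torsion-free. So $\fk_\Z=\Omega_A/(\Omega_A\cap dA_\Q)$, and we must show that $\Omega_A\cap dA_\Q$ reduces to $B$. It contains $a^{p^j-1}da=p^{-j}d(a^{p^j})$. For the other inclusion it suffices to prove that
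$$da\in p^j\Omega_A\quad\text{implies}\quad a=\sum_{i=0}^jp^ia_i^{p^{j-i}}\ \text{ for some }a_i\in A,$$
since then $p^{-j}da=\sum_ia_i^{p^{j-i}-1}da_i$.

We use induction on $j$, the case $j=0$ being trivial. Suppose that $a$ has the stated form and $da\in p^{j+1}\Omega_A$. Then $\sum_ia_i^{p^{j-i}-1}da_i=0$ in $\Omega_{\bar A}$. Applying $C^j$ and using \eqref{cartier} gives $da_0=0$ in $\Omega_{\bar A}$. Applying $C^{j-1}$ then gives $da_1=0$, and so on. Hence $a_i\equiv b_i^p\pmod p$ for some $b_i\in A$. It follows that
$$p^ia_i^{p^{j-i}}\equiv p^ib_i^{p^{j+1-i}}\pmod{p^{j+1}}.$$
Summing over $i$ gives the stated form with $j+1$ in place of $j$.
\end{proof}

\subsection{Proof of Theorem \ref{curve}}

Let $\bar X$ and $\bar E$ be the special fibers. On a curve every $1$-form is closed, so $C$ is an $\F_p$-linear operator on $\Omega_{\bar A}$. From \eqref{cartier} and $\ker C=d\bar A$ we get, by induction on $j$, that $B=\bigcup_j\ker C^j$.

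In a local parameter $t$ at a point of $\bar X$,
$$C\Big(\sum_ka_kt^k\,\frac{dt}t\Big)=\sum_ka_{pk}^{1/p}\,t^k\,\frac{dt}t .$$
So $C$ preserves the finite-dimensional space $H^0(\bar X,\Omega^1(\bar E))$, and every element of $\Omega_{\bar A}$ is carried into this space by a power of $C$. Let $W$ be the largest subspace of it on which $C$ is bijective. For $\omega\in\Omega_{\bar A}$ and large $j$ we have $C^j\omega\in W$, so $C^j\omega=C^j\eta$ for some $\eta\in W$. Therefore $\Omega_{\bar A}=B\oplus W$.

The residues along $\bar E$ map $H^0(\bar X,\Omega^1(\bar E))$ onto a space of dimension $N-1$, with kernel $H^0(\bar X,\Omega^1)$. On residues $C$ acts by taking $p$th roots, hence bijectively. The largest subspace of $H^0(\bar X,\Omega^1)$ on which $C$ is bijective has dimension $\sigma$; this is the Hasse--Witt description of the $p$-rank. So $\dim W=\sigma+N-1$, and Proposition \ref{modp} gives the first assertion.

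If $g>0$, then $\sigma+N-1<2g+N-1$. So the $\Z_{(p)}$-module $\fk_\Z$, which has rank $2g+N-1$, is not free. It is a submodule of $\U_\Z(\gh)\otimes\Z_{(p)}$, which therefore is not free either.

If $g=0$, the rank of $\fk_\Z$ equals $\dim\fk_\Z/p\fk_\Z$. Lifts of a basis of $\fk_\Z/p\fk_\Z$ span a free submodule $K$ of full rank with $K\cap p\fk_\Z=pK$. Then $\fk_\Z/K$ is both torsion and torsion-free, so $\fk_\Z=K$ is free. The module $A$ is also free. Indeed it is the union of the finitely generated free modules $H^0(X,\mathcal O(kE))$, and their successive quotients embed in the free modules $H^0(E,\mathcal O(kE)|_E)$. Thus $\gh_\Z$ is free over $\Z_{(p)}$, and so is each graded piece of $\Gamma(\gh_\Z)\otimes\Z_{(p)}$. By Theorem \ref{main}$(a)$, the module $\U_\Z(\gh)\otimes\Z_{(p)}$ is free. \qed

\section{Proof of Lemma \ref{basic}}\label{basicproof}

Write $e(a)=x_\alpha\otimes a$, $f(b)=x_{-\alpha}\otimes b$, $h(c)=h_\alpha\otimes c$ and $n=n_\alpha$. Then
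\begin{gather*}
[e(a),f(b)]=h(ab)+n\,b\,da,\qquad [h(c),h(c')]=2n\,c'\,dc,\\
[h(c),e(a)]=2e(ca),\qquad [h(c),f(b)]=-2f(cb).
\end{gather*}
Let $\tau$ be a scalar parameter, and put $u=1+\tau ab$ and $w=b/u$. In $\U(\gh)[\tau][[\z]]$ consider
$$G(\tau)=\exp f(w)\cdot\exp h(\log u)\cdot\exp e(\tau a/u)\cdot\exp\big(n\langle\tau a,b\rangle\big).$$
The right side of the lemma is $G(1)$, and $G(0)=\exp f(b)$. With a prime denoting $\partial/\partial\tau$, we have
$$w'=-aw^2,\qquad(\log u)'=aw,\qquad(\tau a/u)'=a/u^2,\qquad\langle\tau a,b\rangle'=w\,da .$$

Each of the four exponents commutes with its own derivative. Only the second needs comment. There the commutator is $2n\,aw\,d\log u$. This form is a power series in $ab$ times $d(ab)$, so it is exact and vanishes in $\fk[\tau][[\z]]$.

Conjugation by $\exp h(\log u)$ takes $e(a/u^2)$ to $e(a)$. Therefore
$$G'G^{-1}=-f(aw^2)+\exp(\ad f(w))\big(h(aw)+e(a)\big)+n\,w\,da .$$
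The brackets above give
\begin{align*}
\exp(\ad f(w))\,h(aw)&=h(aw)+2f(aw^2),\\
\exp(\ad f(w))\,e(a)&=e(a)-h(aw)-n\,w\,da-f(aw^2).
\end{align*}
Adding these, we find $G'G^{-1}=e(a)$. So $\exp(-\tau e(a))\,G(\tau)$ does not depend on $\tau$, and
$$G(1)=\exp e(a)\cdot\exp f(b)=X_\alpha(a)X_{-\alpha}(b).$$
This proves Lemma \ref{basic}, and with it Theorems \ref{main}, \ref{tor} and \ref{curve}. \qed

\begin{thebibliography}{MRY}

\bibitem[AFI]{AFI} S. Azam, A. Farahmand Parsa and M. Izadi Farhadi, \emph{Integral structures in extended affine Lie algebras}, J. Algebra \textbf{597} (2022).

\bibitem[BC]{BC} A. Bianchi and S. Chamberlin, \emph{Integral bases for twisted multiloop algebras with diagram automorphism actions}, arXiv:2508.18063.

\bibitem[Bi]{Bi} Y. Billig, \emph{Representations of toroidal extended affine Lie algebras}, J. Algebra \textbf{308} (2007), 252--269.

\bibitem[Bo]{Bo} R. E. Borcherds, \emph{The fake monster formal group}, Duke Math. J. \textbf{100} (1999), 139--165.

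\bibitem[Br]{Br} M. Bremner, \emph{Universal central extensions of elliptic affine Lie algebras}, J. Math. Phys. \textbf{35} (1994), 6685--6692.

\bibitem[C]{C} S. Chamberlin, \emph{Integral bases for the universal enveloping algebras of map algebras}, J. Algebra \textbf{377} (2013), 232--249; arXiv:1107.1249.

\bibitem[DP]{DP} I. Damiani and M. Paolini, \emph{On the integral form of rank 1 Kac--Moody algebras}, Transform. Groups (2023).

\bibitem[DS]{DS} R. K. Dennis and M. R. Stein, \emph{$K_2$ of discrete valuation rings}, Adv. Math. \textbf{18} (1975), 182--238.

\bibitem[EM]{EM} S. Eswara Rao and R. V. Moody, \emph{Vertex representations for $n$-toroidal Lie algebras and a generalization of the Virasoro algebra}, Comm. Math. Phys. \textbf{159} (1994), 239--264.

\bibitem[G]{G} H. Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra \textbf{53} (1978), 480--551.

\bibitem[H]{H} L. Hesselholt, \emph{The big de Rham--Witt complex}, Acta Math. \textbf{214} (2015), 135--207.

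\bibitem[I]{I} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[JM]{JM} D. Jakeli\'c and A. Moura, \emph{Finite-dimensional representations of hyper loop algebras}, Pacific J. Math. \textbf{233} (2007), 371--402.

\bibitem[Ka]{Ka} C. Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984), 265--275.

\bibitem[Kat]{Kat} K. Kato, \emph{The explicit reciprocity law and the cohomology of Fontaine--Messing}, Bull. Soc. Math. France \textbf{119} (1991), 397--441.

\bibitem[Kz]{Kz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Ko]{Ko} B. Kostant, \emph{Groups over $\Z$}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 90--98.

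\bibitem[M]{M} D. Mitzman, \emph{Integral bases for affine Lie algebras and their universal enveloping algebras}, Contemp. Math. \textbf{40}, Amer. Math. Soc., 1985.

\bibitem[MRY]{MRY} R. V. Moody, S. Eswara Rao and T. Yokonuma, \emph{Toroidal Lie algebras and vertex representations}, Geom. Dedicata \textbf{35} (1990), 283--307.

\bibitem[R]{R} N. Roby, \emph{Lois polynomes et lois formelles en th\'eorie des modules}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{80} (1963), 213--348.

\bibitem[S]{S} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
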